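\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{SC}{Skolem Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bu}{\boldsymbol{u}}

\title{Skolem Meets Schanuel by Lifting the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Skolem Problem is to decide whether a linear recurrence sequence vanishes
at some non-negative index. Bilu, Luca, Nieuwveld, Ouaknine, Purser, and
Worrell proved that, under the weak $p$-adic Schanuel Conjecture, it reduces
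to the analogous problem over all integer indices. It is therefore decidable
for simple sequences if the Skolem Conjecture also holds. We give a simpler
proof of these results, in which a zero is isolated by one polynomial identity
and one incongruence. The algorithm uses only rational arithmetic. It needs no
bound on multiplicative relations, no computation in number fields, and no
$p$-adic interpolation. As in the original, the conjectures are needed only
for termination.
\end{abstract}

\section{Introduction}

\subsection{The Skolem Problem}
A sequence $\bu=\langle u_n\rangle_{n=0}^\infty$ of rationals is a
\emph{linear recurrence sequence} (LRS) if there are $c_1,\ldots,c_d\in\Q$,
with $c_d\neq0$, such that
\begin{equation}\label{eq:rec}
u_{n+d}=c_1u_{n+d-1}+\cdots+c_du_n
\end{equation}
for every $n$. It is \emph{simple} if the recurrence can be chosen so that
$X^d-c_1X^{d-1}-\cdots-c_d$ has no repeated root. The \emph{Skolem Problem}
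takes a recurrence and its initial values and asks whether $u_n=0$ for some
$n\geq0$. It is decidable for $d\leq4$~\cite{MST,Ver} and open in general;
see the survey~\cite{survey}.

Since $c_d\neq0$, an LRS has a unique extension to $\Z$ that
satisfies~\eqref{eq:rec}. This is called a \emph{linear recurrent bi-sequence}
(LRBS). Its zeros are described by the Skolem-Mahler-Lech
Theorem~\cite[Theorem~2.1]{EPSW}.\footnote{The two-sided form follows from the
one-sided form applied in both directions, because an LRBS that vanishes on a
one-sided arithmetic progression vanishes on the whole residue class.}

\begin{theorem}\label{thm:SML}
For every LRBS $\bu$ there is $N\geq1$ such that $\{n\in\Z:u_n=0\}$ is the
union of a finite set and some residue classes modulo $N$ (possibly none).
\end{theorem}

No way of computing the finite set is known.

\subsection{The Skolem Conjecture and the Bi-Skolem Problem}
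The \emph{Bi-Skolem Problem} asks whether a given LRBS vanishes at some
$n\in\Z$. For simple sequences, a negative answer is expected always to have a
modular explanation. This principle goes back to Skolem, and we take it in the
form used in~\cite{BLNOPW}.

\begin{SC}
If a simple LRBS $\bu$ with values in $\Z[1/b]$ has no zero, then there is
$m\geq2$, coprime to $b$, such that no term of $\bu$ is $0$ modulo $m$.
\end{SC}

\subsection{Main Results}
We give a new proof of the two main theorems of Bilu et al.~\cite{BLNOPW}. The
weak $p$-adic Schanuel Conjecture is stated in Section~\ref{sec:padic}.

\begin{theorem}\label{thm:main}
Under the weak $p$-adic Schanuel Conjecture, the zero set of any LRBS can be
computed with an oracle for the Bi-Skolem Problem. In particular, the Skolem
Problem is Turing reducible to the Bi-Skolem Problem.
\end{theorem}

\begin{theorem}\label{thm:simple}
Under the weak $p$-adic Schanuel Conjecture and the Skolem Conjecture, the
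zero set of any simple LRBS can be computed, together with a certificate whose
validity depends on neither conjecture. In particular, the Skolem Problem for
simple LRS is decidable.
\end{theorem}

The difficulty is to certify that a known zero is the only one in some residue
class. We do this by writing the terms in that class as
\[
P\bigl((I+qC)^n-I\bigr),
\]
where $C$ is a rational matrix, $q$ is an odd prime power, and $P$ is a
homogeneous polynomial in the matrix entries, of degree $j$ say. By the
binomial theorem, this is $(nq)^j$ times a number congruent to $P(C)$ modulo
$q$. So if $q\nmid P(C)$, it vanishes only at $n=0$. A triple $(q,C,P)$ can be
checked, and hence found by search. We therefore need only prove that one
\emph{exists}, and no step of that proof has to be effective.

\subsection{Related Work}
The closest work is~\cite{BLNOPW}, which contains the only earlier proof of
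these theorems known to us. That proof passes to non-degenerate subsequences,
chooses a prime by Chebotarev's theorem, and interpolates by a $p$-adic power
series. It must then identify the first non-zero coefficient of the series and
compute its valuation. For the first task it computes a splitting field and
uses Masser's bound~\cite{Masser} to find all multiplicative relations among
the characteristic roots. For the second it derives another expansion of the
series and proves that the two agree. The proof below dispenses with all of
these steps. Both proofs quote Theorem~\ref{thm:SML}.

Two ideas are taken from~\cite{BLNOPW}. One is to isolate each zero in a
residue class and leave the other classes to the oracle. The other is to apply
Schanuel's Conjecture to a polynomial in the logarithms of multiplicatively
independent numbers; indeed the limit~\eqref{eq:limit} is, up to scaling, their
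first non-zero coefficient. Our two lemmas are classical.
Lemma~\ref{lem:lte} is a matrix form of ``lifting the exponent'', and rests on
the binomial expansion familiar from Skolem's method (see~\cite{Hansel,BLNOPW}).
Lemma~\ref{lem:embed} is an easy case of Cassels' embedding
theorem~\cite{Cassels}. What is new is the certificate of
Definition~\ref{def:triple} and the proof built around it.

Among later work, Bacik et al.~\cite{BOPW} compute all $p$-adic zeros of an
LRS, and Bacik~\cite{Bacik} proves a local-global principle for common zeros
of coprime LRS. Both results assume the full $p$-adic Schanuel Conjecture, and
both papers use the standard Laurent-polynomial form with which
Section~\ref{sec:rep} begins. Luca, Ouaknine, and Worrell~\cite{LOW} deduce
decidability of the Skolem Problem from a different hypothesis, a
strengthening of Cram\'er's conjecture.

\section{Technical Background}

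\subsection{Linear Recurrences}\label{sec:lrs}
We use the following standard facts~\cite[Chapter~1]{EPSW}. A bi-sequence over
a number field that satisfies~\eqref{eq:rec} can be written as $xA^ny$, where
$A$ is the (invertible) companion matrix of the recurrence, $x$ is a
coordinate row vector, and $y$ is the column of initial values. It is also an
\emph{exponential polynomial} $\sum_i Q_i(n)\lambda_i^n$, where the bases
$\lambda_i\neq0$ and the coefficients of the polynomials $Q_i$ lie in a number
field. Conversely, finitely many such exponential polynomials satisfy a common
rational recurrence~\eqref{eq:rec}: take as characteristic polynomial a high
power of the product of the minimal polynomials of their bases.

The entries of $B^n$ are LRBS for any invertible rational matrix $B$. Sums,
products, and subsequences $\langle u_{Mn+r}\rangle_{n\in\Z}$ of LRBS are
LRBS. In each case a recurrence can be computed by rational linear algebra.
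Such subsequences of a simple LRBS are simple. Finally, an LRBS is identically
zero exactly when its initial values are zero.

\subsection{$p$-adic Numbers}\label{sec:padic}
Throughout, $p$ is an odd prime and $\Z_{(p)}=\Q\cap\Z_p$ is the ring of
rationals with denominator prime to $p$. Congruences modulo powers of $p$ are
taken in $\Z_p$, entry by entry for matrices.

\begin{lemma}\label{lem:lte}
Let $q>1$ be a power of $p$ and let $C$ be a square matrix over $\Z_p$. For
every $n\in\Z$ we have $(I+qC)^n-I=nqD_n$ for some matrix
$D_n\equiv C\pmod q$.
\end{lemma}
\begin{proof}
Expand by the binomial series, which is finite for $n\geq0$ and converges
$p$-adically for $n<0$. As $\binom ni=\frac ni\binom{n-1}{i-1}$, we may take
\[
D_n=C+q\sum_{i\geq2}\binom{n-1}{i-1}\frac{q^{i-2}}{i}\,C^i .
\]
Here $q^{i-2}/i\in\Z_p$, because $i<p^{i-1}$ for $i\geq2$.
\end{proof}

\begin{lemma}\label{lem:embed}
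Let $S$ be a finite set of non-zero elements of a number field $\K$. For some
odd prime $p$ there is an embedding $\K\to\Q_p$ that maps $S$ into
$\Z_p^\times$.
\end{lemma}
\begin{proof}
Write $\K=\Q(\theta)$, where $\theta\neq0$ has monic minimal polynomial
$g\in\Z[X]$. Choose $b\geq1$ such that $\Z[1/b][\theta]$ contains the elements
of $S$ and their inverses. For large $m$, the integer $g(g(0)\,m!)/g(0)$ is
$1$ modulo $m!$ and is not $\pm1$, so it has a prime factor $p>m$. Thus $g$
has a root modulo some prime $p\nmid 2b\operatorname{disc}(g)$. This root is
simple, so Hensel's Lemma lifts it to a root in $\Z_p$. Send $\theta$ to that
root.
\end{proof}

The $p$-adic logarithm is a group isomorphism $1+p\Z_p\to p\Z_p$ with inverse
$\exp$; see~\cite{Gouvea}. From $\alpha^{q}=\exp(q\log\alpha)$ we get, for
$\alpha\in1+p\Z_p$,
\begin{equation}\label{eq:log}
\frac{\alpha^{q}-1}{q}\longrightarrow\log\alpha
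\qquad(q=p^k,\ k\to\infty).
\end{equation}

The hypothesis of Theorem~\ref{thm:main} is the
following~\cite[Conjecture~3.10]{CM}.\footnote{The arXiv text
of~\cite{BLNOPW} leaves implicit that the $\alpha_i$ are algebraic. This is
needed, as $\alpha_1=\exp(p)$ shows.}

\begin{conjecture}[Weak $p$-adic Schanuel Conjecture]\label{con:schanuel}
If $\alpha_1,\ldots,\alpha_t\in1+p\Z_p$ are algebraic and their logarithms are
linearly independent over $\Q$, then
$F(\log\alpha_1,\ldots,\log\alpha_t)\neq0$ for every non-zero
$F\in\Q_p[X_1,\ldots,X_t]$ with algebraic coefficients.
\end{conjecture}

\section{Homogeneous Representation of LRBS}\label{sec:rep}
Let $\bu$ be an LRBS that has finitely many zeros and satisfies $u_0=0$. In
this section we express a subsequence of $\bu$ as a homogeneous polynomial in
the entries of $A^n-I$, for a rational matrix $A$. Nothing here needs to be
computed.

Write $u_n=\sum_iQ_i(n)\lambda_i^n$ over a number field $\K$. The $\lambda_i$
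generate a finitely generated abelian group; let $L$ be the order of its
torsion subgroup. Then the $\lambda_i^L$ generate a free abelian group, with
basis $\gamma_1,\ldots,\gamma_t$ say (possibly $t=0$). So $u_{Ln}$ is a
polynomial in $n$ and the $\gamma_i^{\pm n}$. Clearing negative exponents and
shifting variables gives
\begin{equation}\label{eq:G}
u_{Ln}=\mu^n\,G(n,\gamma_1^n-1,\ldots,\gamma_t^n-1)\qquad(n\in\Z),
\end{equation}
where $\mu$ is an integer power of $\gamma_1\cdots\gamma_t$ and
$G\in\K[X_0,\ldots,X_t]$. We have $G\neq0$ because $\bu$ has finitely many
zeros. Let $H$ be the non-zero homogeneous part of $G$ of least degree, and
let $j$ be that degree. Since $u_0=0$, we have $j\geq1$.

Each monomial of $G$ contributes to~\eqref{eq:G} a term with at least $j$
factors that vanish at $n=0$. Absorb the surplus factors, the coefficient, and
$\mu^n$ into one of them. Then $u_{Ln}$ becomes a sum of products of exactly
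$j$ exponential polynomials over $\K$, each vanishing at $n=0$.

Let $A$ be the companion matrix of a rational recurrence common to these
exponential polynomials. Each of them has the form $xA^ny$ with $xy=0$, and so
equals $x(A^n-I)y$, a $\K$-linear form in the entries of $A^n-I$. Hence
\begin{equation}\label{eq:P}
u_{Ln}=P(A^n-I)\qquad(n\in\Z)
\end{equation}
for a homogeneous polynomial $P$ of degree $j$ over $\K$. Apply to the
coefficients of $P$ any $\Q$-linear map $\K\to\Q$ that fixes $1$. Since
$u_{Ln}$ and $A$ are rational, this preserves~\eqref{eq:P}. We may therefore
take $P$ to have rational coefficients.

\section{Computing all the Zeros of an LRBS}

\begin{definition}\label{def:triple}
An \emph{isolating triple} $(q,C,P)$ for an LRBS $\bu$ consists of a power
$q>1$ of an odd prime $p$, a square matrix $C$ over $\Z_{(p)}$, and a
homogeneous polynomial $P$ of positive degree over $\Z_{(p)}$, with one
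variable for each matrix entry, such that
\[
u_n=P\bigl((I+qC)^n-I\bigr)\ \text{ for all }n\in\Z,
\qquad\text{and}\qquad P(C)\not\equiv0\pmod q .
\]
\end{definition}

One can decide whether a given triple is isolating. Indeed $I+qC$ is
invertible, as its determinant is $1$ modulo $p$. By Section~\ref{sec:lrs},
the difference of the two sides of the identity is then an LRBS with a
computable recurrence, and it suffices to test its initial values.

\begin{proposition}\label{prop:sound}
If $\bu$ has an isolating triple, then $u_n=0$ if and only if $n=0$.
\end{proposition}
\begin{proof}
Let $j=\deg P$. By Lemma~\ref{lem:lte} and homogeneity,
$u_n=(nq)^jP(D_n)$, where $P(D_n)\equiv P(C)\not\equiv0\pmod q$.
\end{proof}

\begin{proposition}\label{prop:exist}
Assume Conjecture~\ref{con:schanuel}. If an LRBS $\bu$ has finitely many zeros
and $u_0=0$, then $\langle u_{Mn}\rangle_{n\in\Z}$ has an isolating triple for
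some $M\geq1$.
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{sec:rep}. By Lemma~\ref{lem:embed}, embed
$\K$ in some $\Q_p$ so that the $\gamma_i$, $\det A$, the non-zero entries of
$A$, and the non-zero coefficients of $P$ are units of $\Z_p$. Then there is
$h\geq1$ such that $A^h\equiv I$ and all $\gamma_i^h\equiv1$ modulo $p$.

For $q=p^k$ with $k\geq1$, put $C_q=(A^{hq}-I)/q$. Its entries lie in
$\Z_{(p)}$, by Lemma~\ref{lem:lte} applied to $A^h$ with modulus $p$ and
exponent $q$. By~\eqref{eq:P},
\[
u_{Lhqn}=P\bigl((I+qC_q)^n-I\bigr)\qquad(n\in\Z).
\]
So we can take $M=Lhq$ as soon as $P(C_q)\not\equiv0\pmod q$.

Let $k\to\infty$, so that $q\to0$ in $\Q_p$, and consider~\eqref{eq:G} at
$n=hq$. By~\eqref{eq:log}, the factor $\mu^{hq}$ tends to $1$, and the
argument of $G$ is $q$ times a vector tending to
$(h,\log\gamma_1^h,\ldots,\log\gamma_t^h)$. After division by $q^j$, the parts
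of $G$ of degree greater than $j$ tend to $0$. Thus
\begin{equation}\label{eq:limit}
P(C_q)=\frac{u_{Lhq}}{q^j}\longrightarrow
H(h,\log\gamma_1^h,\ldots,\log\gamma_t^h).
\end{equation}
The polynomial $H(h,X_1,\ldots,X_t)$ is non-zero, since $H$ is non-zero and
homogeneous. The $\log\gamma_i^h$ are linearly independent over $\Q$, since
the $\gamma_i$ are multiplicatively independent and $\log$ is injective on
$1+p\Z_p$. By Conjecture~\ref{con:schanuel}, the limit in~\eqref{eq:limit} is
not zero. As $q\to0$, it follows that $P(C_q)\notin q\Z_p$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bu$ be any LRBS. A \emph{cover} of $\bu$ is a finite list of pairs
$(M,r)$ of integers, with $M\geq1$, such that the classes $M\Z+r$ have union
$\Z$. Each pair is labelled with a true statement about
$\langle u_{Mn+r}\rangle_{n\in\Z}$, of one of three kinds:
\begin{enumerate}
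\item[(i)] it is identically zero;
\item[(ii)] it has a specified isolating triple;
\item[(iii)] it has no zero.
\end{enumerate}
We can decide whether a labelled list is a cover, using the oracle for~(iii).
The algorithm enumerates labelled lists until it finds one. By
Proposition~\ref{prop:sound}, the zero set of $\bu$ then consists of the
classes of kind~(i) and the integers $r$ from the pairs of kind~(ii). In
particular, we can tell whether it contains some $n\geq0$.

It remains to show that a cover exists. Take $N$ as in Theorem~\ref{thm:SML},
and list under~(i) the classes modulo $N$ on which $\bu$ vanishes identically.
Only finitely many zeros $z$ lie outside these classes. For each of them,
Proposition~\ref{prop:exist} applies to $\langle u_{Nn+z}\rangle_{n\in\Z}$ and
gives a pair $(M_z,z)$ of kind~(ii). The classes listed so far contain every
zero. Their complement is a union of classes modulo $N\prod_zM_z$, which we
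list under~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $\bu$ be simple. Choose $b$ such that $\Z[1/b]$ contains
$c_1,\ldots,c_d,c_d^{-1}$ and the initial values, and hence every term of
$\bu$. Modulo any $m$ coprime to $b$, the companion matrix is invertible, so
$\bu$ is periodic with a computable period. We may therefore replace~(iii) by
the decidable statement that no term of the subsequence is $0$ modulo a
specified $m\geq2$ coprime to $b$. The subsequences are simple, so the Skolem
Conjecture supplies such an $m$ for each pair of kind~(iii). The search thus
needs no oracle and still terminates. The cover that it finds is the required
certificate.
\end{proof}

\begin{example}
The LRBS $u_n=28^n-4^n-7^n+2\cdot13^n-169^n$ satisfies
\[
u_n=(4^n-1)(7^n-1)-(13^n-1)^2 .
\]
Take $q=3$, $C=\operatorname{diag}(1,2,4)$, and $P=X_{11}X_{22}-X_{33}^2$.
Then $P(C)=-14$ is not divisible by $3$, so $n=0$ is the only zero. The
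identity uses the relations $28=4\cdot7$ and $169=13^2$, but we never have to
know that they generate all relations among the characteristic roots. This is
why Masser's bound is not needed.
\end{example}

\begin{remark}
Exhaustive search keeps the proof short, and we make no claim that it is
efficient. The directed algorithm of~\cite{BLNOPW} has been implemented. That
paper also gives an unconditional reduction at order $5$, which rests on
additional arguments that we have not revisited.
\end{remark}

\end{document}
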